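\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf CROSS-SECTION ASYMMETRIES AROUND THE $Z$ PEAK\\[2mm]
WITH INITIAL--FINAL INTERFERENCE TO ALL ORDERS}\\[10mm]
{\bf Abstract}
\end{center}
\noindent
The model-independent description of asymmetries at the $Z$ resonance is
extended to the QED initial--final interference. The result holds to all
orders in $\alpha$, at leading power in the photon energies, and for any
ratio of the photon-energy cut to the $Z$ width. The fourfold convolution
used so far for this interference is reduced exactly to a single one, with a
hypergeometric kernel of one real variable. For loose cuts the asymmetry is
obtained explicitly. The coefficient $A_0$ is unchanged, the slope $A_1$
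receives a calculable shift, and a logarithmic term appears from
${\cal O}(\alpha^2)$ on.

\section{Introduction}

Near the $Z$ resonance, the asymmetries of the reaction
\begin{equation}
e^+e^-\to(\gamma,Z)\to f\bar f+n\gamma,\qquad f\ne e,
\end{equation}
can be analysed without reference to a model.
Riemann~\cite{riemann} showed that they take the form
\begin{equation}
A(s)=A_0+A_1\left(\frac{s}{M_Z^2}-1\right)+\ldots,
\label{old}
\end{equation}
and that initial-state radiation enters through universal factors, each of
them a single integral over a radiator (see also~\cite{smatasy}).
The initial--final interference (IFI) was left out. At a future $Z$ factory
it is a main correction. At $\sqrt s\simeq M_Z\pm3.5$~GeV it changes $A_{FB}$ by
about $10^{-2}$, while the experimental aim is
$3\times10^{-5}$~\cite{janot,jy}.

The IFI is known analytically at ${\cal O}(\alpha)$~\cite{bardin}, and its
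resonance logarithms were exponentiated by Greco, Pancheri-Srivastava and
Srivastava~\cite{gps}. It cancels in inclusive cross sections up to power
corrections~\cite{fkm}. For general cuts it is resummed by Monte Carlo
methods~\cite{ceex,price}. The most complete analytic result we know is that
of Jadach and Yost~\cite{jy}. It is a fourfold convolution at each scattering
angle, and it is stated there that no further integration can be done
analytically.

In this letter we prove that this convolution equals a single one,
eq.~(\ref{main}) below. The IFI is thereby brought into the same form as the
initial-state corrections of~\cite{riemann}. If the photon-energy cut is large
compared with the distance from the pole, (\ref{old}) is replaced by
\begin{equation}
\bar A(s)=A_0+A_1X+A_LY+A_K\,g+\ldots,\qquad g=\frac{M_Z\Gamma_Z}{s},
\label{new}
\end{equation}
where $X$ and $Y$ are universal functions. We give all four coefficients to
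all orders in the soft-photon coupling. We first set up the ansatz, then
reduce the convolution, and finally derive~(\ref{new}).

\section{Model-independent approach with soft photons}

As in~\cite{lrr,riemann}, each of the four helicity amplitudes is written as a
pole plus a background:
\begin{equation}
s{\cal M}_i=B_i-\frac{R_i}{z},\qquad
z=\frac{M_Z^2-iM_Z\Gamma_Z-s}{s}=|z|e^{-i\varphi},\qquad 0<\varphi<\pi .
\end{equation}
Thus $\im z=-g$. The photon exchange is contained in $B_i$. For a quantity
$\Sigma_i(\theta)$ we define
\begin{equation}
[\Sigma]_A=\frac14\sum_i\int d\cos\theta\;\frac38(1+h_i\cos\theta)^2\,
w_i^A\,\Sigma_i .
\end{equation}
Here $\theta$ is the angle between $e^-$ and $f$, $h_i=\pm1$ is the product of
their helicity signs, and the integral runs over the acceptance. The weights
are $w^T=1$, $w^{FB}={\rm sgn}\cos\theta$, and the helicity sign of $f$ for
$w^{pol}$. The observables are
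\begin{equation}
\bar\sigma_A=\frac{4\pi\alpha^2}{3s}[\Sigma]_A,\qquad
\bar A=\frac{[\Sigma]_A}{[\Sigma]_T}.
\end{equation}
Without photons, $\Sigma_i=|B_i-R_i/z|^2$. The index $i$ will be dropped.

Photon energies $\omega$ are measured in units of the beam energy, and the
cut is $\sum\omega<\Delta$. We use the semisoft approximation
of~\cite{gps,jy}. In each of the terms $|R|^2$, $B^*R$ and $|B|^2$ it keeps
the leading power in $\Delta\ll1$ and $|z|\ll1$, with $\Delta/|z|$ arbitrary.
Photons then couple to the eikonal currents of the initial and the final
pair~\cite{yfs}. After integration over photon directions, the two squared
currents and their product give the measures $a\,d\omega/\omega$,
$b\,d\omega/\omega$ and $c\,d\omega/\omega$, with
\begin{gather}
a=\frac{2\alpha}{\pi}Q_e^2\Big(\ln\frac{s}{m_e^2}-1\Big),\qquad
b=\frac{2\alpha}{\pi}Q_f^2\Big(\ln\frac{s}{m_f^2}-1\Big),\nonumber\\
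c=c_0\ln\frac{1-\cos\theta}{1+\cos\theta},\qquad
c_0=\frac{2\alpha}{\pi}Q_eQ_f,\qquad \beta=a+b+2c .
\end{gather}
We assume $0<a<1$, $b>0$, $|c|<1$ and $a+c>0$, which holds for any realistic
acceptance.

The sum over photons is simplest at fixed lifetime $t$ of the resonance:
\begin{equation}
-\frac Rz=-iR\int_0^\infty dt\,e^{-izt}.
\end{equation}
The background acts at $t=0$. A photon emitted from the initial state shifts
$z$ to $z+\omega$, and so gives a factor $e^{-i\omega t}$. For a virtual photon
joining the two pairs, all fermion and resonance poles lie on one side of the
energy axis. It can therefore be put on shell, and it has the measure
$-c\,e^{-i\omega t}d\omega/\omega$. With an infrared cut-off $\lambda$, the
virtual photons exponentiate, up to a common phase, to
\begin{equation}
\exp\Big[-\int_\lambda^1\frac{d\omega}{\omega}
\Big(\frac{a+b}{2}+c\,e^{-i\omega t}\Big)\Big]
\simeq\lambda^{\beta/2}\times
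\begin{cases}1,&t=0,\\ (ie^{\gamma_E}t)^c,&1\ll t\ll1/\lambda.\end{cases}
\end{equation}
Harder virtual photons and the region $t\lesssim1$ only redefine $R$ and $B$.
In particular, $B$ absorbs the short-distance part of the box diagrams and
depends on $\theta$ at ${\cal O}(\alpha)$, whereas $R$ does not. Apart from
$\lambda^{\beta/2}$, the amplitude becomes
\begin{equation}
{\cal D}(z)=B-G\,R\,z^{-1-c},\qquad G=e^{\gamma_Ec}\,\Gamma(1+c).
\label{dressed}
\end{equation}
The factor $z^{-c}$ is that of~\cite{gps}. For recent work on these virtual
corrections see~\cite{abgs}.

For the real photons we take the Laplace transform
$\int_0^\infty d\Delta\,e^{-y\Delta}$. It turns the cut into a factor $1/y$
and a weight $e^{-y\omega}$ for each photon. Let $t'$ be the lifetime in the
conjugate amplitude, and put $\tau=it$, $\tau'=-it'$. For $\lambda\to0$, the
sum over all multiplicities gives
\begin{align}
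&\frac{\lambda^\beta}{y}\exp\int_\lambda^\infty\frac{d\omega}{\omega}\,
e^{-y\omega}\Big(a\,e^{-\omega(\tau+\tau')}+c\,e^{-\omega\tau}
+c\,e^{-\omega\tau'}+b\Big)=e^{-\gamma_E\beta}L(y),\nonumber\\
&L(y)=y^{-1-b}\,(y+\tau+\tau')^{-a}\,(y+\tau)^{-c}\,(y+\tau')^{-c}.
\label{laplace}
\end{align}
Since $y^{-p}$ is the transform of $e_p(k)=k^{p-1}/\Gamma(p)$, $k>0$, we find
\begin{align}
\Sigma&=e^{-\gamma_E\beta}\,{\cal I}[f_1,f_2],\qquad
f_1(k)={\cal D}(z+k),\quad f_2(k)={\cal D}(z+k)^*,\nonumber\\
{\cal I}[f_1,f_2]&=\int dk_I\,dk_F\,dk_1\,dk_2\;
e_a(k_I)\,e_b(k_F)\,e_c(k_1)\,e_c(k_2)\nonumber\\
&\qquad\times\Theta(\Delta-k_I-k_F-k_1-k_2)\,f_1(k_I+k_1)\,f_2(k_I+k_2).
\label{four}
\end{align}
For $c\le0$ the integral is defined by analytic continuation in $c$.
Eq.~(\ref{four}) is the convolution of~\cite{jy}, where $G$ is replaced by
$1$. The two versions differ at ${\cal O}(c^2)$, and the reduction below
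applies to both.

\section{Reduction of the photonic corrections}

The difficulty in~(\ref{four}) is that the amplitude and its conjugate are
taken at different energies. They can be brought to the same energy. Let
$f_1,f_2$ be any functions holomorphic in $|k|<r$, and let $\Delta<r/2$. Then
\begin{equation}
{\cal I}[f_1,f_2]=\sum_{n=0}^\infty\frac{(-1)^n(c)_n}{n!}
\int_0^\Delta dk\;e_{a+c+n}(k)\,e_{1+b+c+n}(\Delta-k)\,
f_1^{(n)}(k)\,f_2^{(n)}(k),
\label{series}
\end{equation}
where $(c)_n=c(c+1)\cdots(c+n-1)$.\footnote{The expansion is similar in kind
to those of Burchnall and Chaundy~\cite{bc} for double hypergeometric
functions.}

To prove this, take $c>0$ and first choose $f_1=e^{-\tau k}$,
$f_2=e^{-\tau'k}$. The Laplace transform of the left-hand side is $L(y)$. We
use
\begin{equation}
(y+\tau)(y+\tau')=y\,(y+\tau+\tau')+\tau\tau' .
\end{equation}
For large $y$, the binomial series gives
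\begin{equation}
L(y)=\sum_n\frac{(-1)^n(c)_n}{n!}\,(\tau\tau')^n\,
(y+\tau+\tau')^{-a-c-n}\,y^{-1-b-c-n}.
\end{equation}
This is a convergent expansion at $y=\infty$, so it may be inverted term by
term. Each term is the transform of a single convolution, and
$(\tau\tau')^ne^{-(\tau+\tau')k}=f_1^{(n)}f_2^{(n)}$. Hence (\ref{series})
holds for exponentials. Differentiation at $\tau=\tau'=0$ gives it for
polynomials.

Now choose $r'$ with $2\Delta<r'<r$. By Cauchy's inequality, the $n$th term
of~(\ref{series}) is bounded by
\[
{\rm const}\cdot(n+1)^{\rm const}\left[\frac{\Delta}{2(r'-\Delta)}\right]^{2n}
\max_{|k|=r'}|f_1|\,\max_{|k|=r'}|f_2| .
\]
Both sides are thus continuous under uniform convergence on $|k|\le r'$, and
we may pass from the Taylor polynomials to $f_1,f_2$. The right-hand side is
analytic in $c$ for $a+c>0$, $|c|<1$. This completes the proof.

For $f_j=(z_j+k)^{-\mu_j}$ one has
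$f_j^{(n)}=(-1)^n(\mu_j)_n(z_j+k)^{-\mu_j-n}$, and the series can be summed:
\begin{align}
{\cal I}[f_1,f_2]={}&\int_0^\Delta dk\;e_{a+c}(k)\,e_{1+b+c}(\Delta-k)\,
f_1(k)f_2(k)\nonumber\\
&\times{}_3F_2\Big(c,\mu_1,\mu_2;\,a+c,1+b+c;\,
-\frac{k(\Delta-k)}{(z_1+k)(z_2+k)}\Big).
\label{power}
\end{align}
If $\im z_1<0<\im z_2$, the product $(z_1+k)(z_2+k)$ is never zero or
negative. The argument of ${}_3F_2$ then avoids the cut $[1,\infty)$. After
all integration variables are rescaled by $\Delta$, both sides
of~(\ref{power}) are analytic in $\Delta$ along the whole positive axis. So
(\ref{power}) holds for every $\Delta>0$. It also covers a second resonance,
and a polynomial background, for which the series terminates.

In~(\ref{dressed}) only $\mu_j=0$ and $\mu_j=1+c$ occur, and ${}_3F_2=1$ if
either $\mu_j$ vanishes. We arrive at our main result:
\begin{equation}
\boxed{\;\Sigma=\int_0^\Delta dk\,\rho(k)\left\{
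\left|B-\frac{G\,R}{(z+k)^{1+c}}\right|^2
+\frac{G^2|R|^2}{|z+k|^{2+2c}}\,\big[F(\xi)-1\big]\right\}\;}
\label{main}
\end{equation}
with
\begin{gather}
\rho(k)=\frac{e^{-\gamma_E\beta}\,k^{a+c-1}(\Delta-k)^{b+c}}
{\Gamma(a+c)\,\Gamma(1+b+c)},\qquad
\xi=\frac{k(\Delta-k)}{|z+k|^2},\nonumber\\
F(\xi)={}_3F_2(c,1+c,1+c;\,a+c,1+b+c;\,-\xi).
\end{gather}
The IFI thus adds $c$ to both exponents of the radiator, dresses the
propagator, and multiplies the pure $Z$ term by the real function $F$. To
lowest order in the exponents, $F=1-\frac{c}{a+c}\frac{\xi}{1+\xi}$.

In terms of correction factors like those of~\cite{riemann},
\begin{equation}
\Sigma=C_r|B|^2-2\re\Big(\frac{C_J}{z}B^*R\Big)+\frac{C_R}{|z|^2}|R|^2,
\end{equation}
where
\begin{align}
C_r&=\frac{e^{-\gamma_E\beta}\Delta^\beta}{\Gamma(1+\beta)},\\
C_J&=C_r\,G\,z^{-c}\,{}_2F_1\Big(1+c,a+c;1+\beta;-\frac{\Delta}{z}\Big),\\
C_R&=G^2|z|^2\int_0^\Delta dk\,\frac{\rho(k)\,F(\xi)}{|z+k|^{2+2c}} .
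\label{CR}
\end{align}
They depend only on the kinematics, the charges, $M_Z$ and $\Gamma_Z$. For
$c=0$ one has $\im(C_J/z)=g\,C_R/|z|^2$, so $\im(B^*R)$ can be merged with
$|R|^2$, as is done in~\cite{riemann}. With IFI it must be kept apart. This is
the only additional real parameter per helicity and angle, to any order.

Several limits provide checks. For $c=0$, $F=1$ and the usual convolution of
initial- and final-state radiation remains. For $\Delta\ll|z|$, we get
$\Sigma=C_r|{\cal D}(z)|^2$, the exponentiated form of~\cite{yfs,gps}. For
$a=b=0$, $F=(1+\xi)^{-1-c}$. Since $|z+k|^2(1+\xi)$ is linear in $k$,
(\ref{CR}) is then an Euler integral:
\begin{equation}
C_R\big|_{a=b=0}=\frac{\Gamma(1+c)^2}{\Gamma(1+2c)}
\left|\frac{\Delta}{z}\right|^{2c}
{}_2F_1\Big(c,1+c;1+2c;1-\Big|1+\frac{\Delta}{z}\Big|^2\Big).
\label{pure}
\end{equation}
To first order this is the known $1+2c\ln(\Delta/|z+\Delta|)$~\cite{gps}. For
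$\Delta/|z|\to\infty$ it tends exactly to $1$, in agreement with~\cite{fkm}.
The last property requires the factor $G^2=1+\pi^2c^2/6+\ldots$
from~(\ref{dressed}).

The reduction does not rely on linearized kinematics. To reach larger photon
energies, the additive constraint is commonly replaced by a multiplicative
one~\cite{jy,yost}. With $\zeta_j=1-k_j$, the cut in~(\ref{four}) becomes
$\zeta_I\zeta_F\zeta_1\zeta_2>1-\Delta$, and the argument of $f_j$ becomes
$1-\zeta_I\zeta_j$. We also include the weight
$\zeta_I^{b+c}(\zeta_1\zeta_2)^b$, which changes only non-soft terms, from
${\cal O}(\alpha^2)$ on. Then (\ref{series})--(\ref{main}) hold for $\Delta<1$
with one extra factor $(1-k)^{-c}$ under the integral.

To see this, take $f_1=(1-k)^m$ and $f_2=(1-k)^{m'}$ with integers
$m,m'\ge0$. Integrate over $0<\Delta<1$ with weight $(1-\Delta)^{N-b-2}$,
and put $M=N+m+m'$. The left-hand side of~(\ref{series}) gives
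\begin{equation}
\frac{\Gamma(N-b-1)}{\Gamma(N)}\,\frac{\Gamma(M+c)}{\Gamma(M+a+c)}\,
\frac{\Gamma(N+m)\,\Gamma(N+m')}{\Gamma(N+m+c)\,\Gamma(N+m'+c)},
\end{equation}
and the right-hand side gives
\begin{equation}
\sum_n\frac{(-1)^n(c)_n(-m)_n(-m')_n}{n!}\,
\frac{\Gamma(M-n)}{\Gamma(M+a+c)}\,\frac{\Gamma(N-b-1)}{\Gamma(N+c+n)} .
\end{equation}
These are equal by the Pfaff--Saalsch\"utz sum~\cite{bailey},
\[
{}_3F_2(-m,-m',c;\,N+c,1-M;\,1)=\frac{(N+c+m')_m\,(N)_m}{(N+c)_m\,(N+m')_m}.
\]
So the identity holds for polynomials, and the rest of the proof is as before.

\section{Asymmetries for loose cuts}

We now expand in $\epsilon=|z|/\Delta$ at fixed $\varphi$ and $\Delta$. Define
an average over initial-state radiation, and two functions:
\begin{gather}
\langle\,\cdot\,\rangle=\frac1{\cal N}\int_0^\infty
\frac{dk\,e_a(k)}{|z+k|^2}\,(\,\cdot\,),\qquad\langle1\rangle=1,\nonumber\\
X=-\re\langle z+k\rangle,\qquad
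Y=-\re\Big\langle(z+k)\ln\frac{\Delta}{z+k}\Big\rangle .
\end{gather}
From
\begin{equation}
\int_0^\infty\frac{dk\,e_a(k)}{z+k}=\Gamma(1-a)\,z^{a-1}={\cal N}\,(-X+ig)
\label{cahn}
\end{equation}
one gets $X=-g\cot[(1-a)\varphi]$, a closed form of the type given by
Cahn~\cite{cahn}. For $a=0$ it reduces to $1-M_Z^2/s$.

The pure $Z$ term needs the most work. Put $S=e^{\gamma_E(a+b)}C_R/|z|^2$.
This is homogeneous in $(z,\Delta)$, so we may fix $z$ and let
$\Delta\to\infty$. By~(\ref{dressed}) and~(\ref{laplace}), its Laplace
transform is
\begin{equation}
\hat S(y)=y^{-1-b}\int d\tau\,d\tau'\,
\frac{e^{-z\tau-z^*\tau'}\,\phi(\tau)\,\phi(\tau')}{(y+\tau+\tau')^a},
\qquad\phi(\tau)=\Big(1+\frac y\tau\Big)^{-c}.
\label{Shat}
\end{equation}
We rotate the contours to $\arg\tau=-\arg\tau'=\varphi/2$, where the
exponentials still decrease. Then $\hat S$ is analytic for
$|\arg y|<\pi-\varphi/2$. In any smaller closed sector,
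$|y+\tau+\tau'|\ge{\rm const}\,(|y|+|\tau|+|\tau'|)$. The inversion contour
can therefore be bent into the left half-plane and scaled by $1/\Delta$. An
expansion at small $y$, with its remainder, may then be inverted term by term.

Write $\phi=1+(\phi-1)$ for both factors in~(\ref{Shat}). The term $1\cdot1$
is the result for $c=0$. The integral of $|e^{-z\tau}(\phi-1)|$ is
${\cal O}(y\ln y)$, so the product of the two brackets contributes
${\cal O}(y^{2-a}\ln^2y)$ to the double integral.

In the term containing only $\phi(\tau)-1$, the $\tau'$ integral is
$\chi(y+\tau)$, where
\[
\chi(\tau)=\int d\tau'\,e^{-z^*\tau'}(\tau+\tau')^{-a}.
\]
Since $\chi'(\tau)={\cal O}(\tau^{-a})$, we have
$\chi(y+\tau)=\chi(\tau)+{\cal O}(y^{1-a})$. Dropping $y$ here costs
${\cal O}(y^{2-a}\ln y)$. It remains to integrate $\phi-1$ against
$P(\tau)=e^{-z\tau}\chi(\tau)=P(0)+{\cal O}(\tau^{1-a})$. For a fixed point
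$T$ on the contour,
\begin{equation}
\int_0^Td\tau\,(\phi-1)=-cy\Big[\ln\frac Ty+1-H_c\Big]+{\cal O}(y^2),
\qquad H_p=\psi(1+p)+\gamma_E .
\end{equation}
The constant follows from the pole at $\nu=0$ of
$\int_0^\infty d\tau\,\tau^{-\nu}(\phi-1)
=y^{1-\nu}\Gamma(\nu-1)\Gamma(1+c-\nu)/\Gamma(c)$.
In the part $P-P(0)$ below $T$, and everywhere beyond $T$, we may replace
$\phi-1$ by $-cy/\tau$, with an error ${\cal O}(y^{2-a})$. Hence
\begin{equation}
\int d\tau\,(\phi-1)P=-cy\,\big[P(0)\,(1-H_c-\ln y)+P_0\big]
+{\cal O}(y^{2-a}).
\end{equation}
Here $P(0)$ and $P_0$ are the first two Laurent coefficients of
\begin{equation}
\int d\tau\,\tau^{\nu-1}P(\tau)
=\Gamma(\nu)\int_0^\infty dk\,\frac{e_a(k)\,(z+k)^{-\nu}}{z^*+k}
=\frac{P(0)}{\nu}+P_0+{\cal O}(\nu),
\end{equation}
namely $P(0)={\cal N}\langle z+k\rangle$ and
$P_0=-{\cal N}\langle(z+k)[\gamma_E+\ln(z+k)]\rangle$.

The term containing only $\phi(\tau')-1$ follows from $z\leftrightarrow z^*$.
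The inverse transforms of $y^{-b}$ and $-y^{-b}\ln y$ are $e_b(\Delta)$ and
$e_b(\Delta)[\ln\Delta-\psi(b)]$, and $-\psi(b)-\gamma_E=1/b-H_b$. Dividing by
$S|_{c=0}={\cal N}\,e_{1+b}(\Delta)[1+{\cal O}(\epsilon)]$, we obtain
\begin{equation}
\frac{C_R}{C_R|_{c=0}}=1+\frac{2c}{\Delta}
\Big\{\big[1+b\,(1-H_b-H_c)\big]X+b\,Y\Big\}
+{\cal O}(\epsilon^{2-a}\ln^2\epsilon).
\label{loose}
\end{equation}
This is the leading correction to the inclusive cancellation~\cite{fkm}, to
all orders in $a$, $b$ and $c$. For $b=0$ it is exactly linear in $c$.

The other two terms are simple. Let $\Sigma_0=|z|^{-2}C_R|_{c=0}$, which
depends neither on helicity nor on angle. Then
$C_r/\Sigma_0={\cal O}(\epsilon^{2-a})$. In the $\gamma Z$ term
of~(\ref{main}) we may replace $\Delta-k$ by $\Delta$ and extend the integral
to infinity, with a relative error ${\cal O}(\epsilon^{1-a})$. Using
$\int_0^\infty dk\,e_{a+c}(k)(z+k)^{-1-c}=\Gamma(1-a)z^{a-1}/\Gamma(1+c)$
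and~(\ref{cahn}),
\begin{equation}
\frac{C_J}{z}=\Sigma_0\,\eta\,(-X+ig)\big[1+{\cal O}(\epsilon^{1-a})\big],
\qquad
\eta=\frac{e^{-\gamma_Ec}\,\Delta^c\,\Gamma(1+b)}{\Gamma(1+b+c)} .
\end{equation}

Collecting terms, $\Sigma/\Sigma_0=|R|^2+UX+VY+Wg$ up to
${\cal O}(\epsilon^{2-a}\ln^2\epsilon)$, with
\begin{gather}
U=2\eta\re(B^*R)+\frac{2c}{\Delta}\big[1+b\,(1-H_b-H_c)\big]|R|^2,\nonumber\\
V=\frac{2bc}{\Delta}|R|^2,\qquad W=2\eta\im(B^*R).
\end{gather}
The estimates are uniform for $c$ in a compact part of the allowed range, so
they can be integrated over the acceptance. The factor $\Sigma_0$ cancels in
the ratio. This proves~(\ref{new}), with a remainder
${\cal O}(\epsilon^{2-a}\ln^2\epsilon)$ and with
\begin{gather}
A_0=\frac{[\,|R|^2]_A}{[\,|R|^2]_T},\qquad
A_1=\delta_A(U),\qquad A_L=\delta_A(V),\qquad A_K=\delta_A(W),\nonumber\\
\delta_A(U)\equiv\frac{[U]_A-A_0[U]_T}{[\,|R|^2]_T}.
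\label{coeff}
\end{gather}
For $c=0$, $A_L$ vanishes and $A_1$ is the slope of~\cite{riemann}. The term
$A_Kg$ is then part of the peak value defined there, and $X$ is the loose-cut
form of its radiatively corrected variable $s/M_Z^2-1$.

As the acceptance approaches the full solid angle, the angular integrals
become elementary. With $\ell=\ln[(1+u)/(1-u)]$ one has
$\frac34\int_0^1du\,(1+u^2)\,\ell=\frac14+2\ln2$ and
$\int_0^1du\,u\,\ell=1$. Therefore
\begin{equation}
\delta_{FB}(c|R|^2)=-c_0\Big(\frac14+2\ln2-2A_0^2\Big).
\end{equation}
Up to relative corrections of ${\cal O}(\alpha^2)$, the $|R|^2$ parts of $U$
and $V$ shift the forward--backward asymmetry by
\begin{equation}
\delta\bar A_{FB}=-\frac{2c_0}{\Delta}\Big(\frac14+2\ln2-2A_0^2\Big)
\big[(1+b)X+bY\big].
\label{shift}
\end{equation}

At $s=M_Z^2$ we have $X=-g\tan(\pi a/2)$, and $Y=-\pi g/2$ for $a\to0$. For
muon pairs, $a=0.108$, $b=0.058$, $g=0.0274$, and $A_0^2$ is negligible. To
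lowest non-vanishing order, (\ref{shift}) is then
\begin{equation}
\delta\bar A_{FB}\simeq\pi c_0\Big(\frac14+2\ln2\Big)(a+b)\,\frac g\Delta
\simeq\frac{1.1\times10^{-4}}{\Delta}.
\label{peak}
\end{equation}
This is of ${\cal O}(\alpha^2)$ but linear in the width. The corresponding
${\cal O}(\alpha)$ term, from~(\ref{pure}), is quadratic:
$c_0(\frac14+2\ln2)\,g^2/\Delta^2\simeq6\times10^{-6}/\Delta^2$. At
$\Delta=0.2$, (\ref{peak}) is about four times larger. Its part proportional
to $b$ is missed if final-state radiation is treated as an overall factor
$\Delta^b$.

\section{Discussion}

We have included the initial--final interference, to all orders, in the
model-independent formulae for the line shape and the asymmetries. The
fourfold convolution of~\cite{jy} is equal to the single
integral~(\ref{main}). Two of the three correction factors are closed
expressions, and the third is a one-dimensional integral. The reduction
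involves no approximation, and it persists for multiplicative kinematics.

For loose cuts, (\ref{new}) and~(\ref{coeff}) show how the interference enters
a fit. It leaves $A_0$ a ratio of pole residues. It shifts $A_1$ by a term
proportional to $\alpha/\Delta$, which imitates a $\gamma Z$ interference and
would bias a determination of $\alpha(M_Z^2)$ from the slope. Together with
final-state radiation it produces the new function $Y$, whose coefficient is
fixed by the residues. When $|z|$ is comparable to $\Delta$, as at
$\sqrt s\simeq M_Z\pm3.5$~GeV with $\Delta\le0.2$, one should use~(\ref{main})
itself.

The physical accuracy is that of the semisoft approximation. Relative
corrections of order $\alpha\Delta$ and $\alpha|z|$, up to logarithms, are not
included; they contribute to $A_1$ without the enhancement $1/\Delta$.
Fermion-pair emission is not included either, and the multiplicative
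kinematics remains an ansatz for hard photons. For a complete prediction, the
terms of $\Sigma-\Sigma|_{c=0}$ beyond first order can be added to a
calculation with hard radiators and the exact ${\cal O}(\alpha)$
interference~\cite{bardin}. We have not made a numerical comparison with Monte
Carlo generators, for whose soft limit (\ref{main}) provides an analytic
benchmark.

\end{document}
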